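# A short proof of the geometric description of 2×2×(n+1) and 2×3×3 entangled states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holweck, Luque and Thibon identified the closures of the SLOCC classes of the $2\times2\times(n+1)$ and $2\times3\times3$ quantum systems with joins, secant varieties and varieties of tangent stars built from the separable states. We prove their result, including the list of classes, the dimensions and the partial order, by elementary linear algebra. The argument rests on four semicontinuous integers attached to a matrix pencil. The only classification it assumes is the Jordan form of matrices of size at most three.

## 1. Introduction

Let $\mathcal H=\mathbb C^2\otimes\mathbb C^q\otimes\mathbb C^r$, where $(q,r)$ is either $(2,n+1)$ with $n\ge1$, or $(3,3)$. We write $|ijk\rangle=e_i\otimes e_j\otimes e_k$, with indices starting at $0$. The SLOCC classes of this tripartite system are the orbits of $G=SL_2\times SL_q\times SL_r$ in $\mathbb P(\mathcal H)$. They are also the orbits of $GL_2\times GL_q\times GL_r$. The separable states form the Segre variety
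$$X=\mathbb P^1\times\mathbb P^{q-1}\times\mathbb P^{r-1}\subset\mathbb P(\mathcal H).$$

The main result of [HLT], Theorems 2 and 3 there, describes every orbit closure as an auxiliary variety of $X$. Its proof starts from Parfenov's list of orbits [Par] and proceeds by comparing dimensions. These are obtained from the Lie algebra action for the orbits, from Terracini's lemma for the joins, and from a theorem of Zak [Zak] for the tangent stars.

The proof given here uses none of these tools. We attach to a state four integers which cannot increase under degeneration, and which separate all the classes except W and GHZ. To identify a join it is then enough to exhibit one of its points and to bound these integers on it. The same integers, together with the dimension, give the partial order. One limit of $2\times2$ minors settles both varieties of tangent stars.

Section 2 defines the auxiliary varieties and the four integers. Section 3 states the two theorems, discusses earlier work, and proves both theorems together. Section 4 explains how to find the class of a given state.

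### Notations

A state is viewed as a pencil $\Psi(s,t)=sA+tB$ of $q\times r$ matrices, through
$$|0jk\rangle\mapsto sE_{jk},\qquad |1jk\rangle\mapsto tE_{jk},$$
where the $E_{jk}$ are the matrix units. The group acts by constant row and column operations and by linear substitutions in $(s,t)$. The *members* of the pencil are its values at $(s,t)\ne(0,0)$. The points of $X$ are the pencils $\ell R$, with $\ell$ a nonzero linear form and $R$ a matrix of rank one. We use the same letter for a nonzero vector and for its point in $\mathbb P(\mathcal H)$.

We use standard facts about varieties over $\mathbb C$: images of projective varieties are closed, the Zariski and Euclidean closures of a constructible set agree, and an orbit is open in its closure.

## 2. Join varieties and pencils

Let $Y,Z\subset\mathbb P(\mathcal H)$ be irreducible closed varieties of positive dimension. Let $\Gamma$ be the closure of the set of triples $(y,z,p)$ with $y\in Y$, $z\in Z$, $y\neq z$ and $p$ on the line $yz$. It is an irreducible projective variety.

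- The *join* $J(Y,Z)$ is the image of $\Gamma$ under $(y,z,p)\mapsto p$. It is closed and irreducible, and the sums $y+z$ are dense in it.
- For $Y\subset Z$, the *variety of relative tangent stars* $T(Y,Z)$ is the image of $\Gamma\cap\{y=z\}$. It is the union of the limits of the lines $yz$ as $y$ and $z$ tend to a common point. It is closed and contained in $J(Y,Z)$.

Both constructions are increasing in $Y$ and $Z$, and they preserve $G$-stability. We put $\sigma_2(Y)=J(Y,Y)$ and $\sigma_3(Y)=J(Y,\sigma_2(Y))$. The tangential variety $\tau(X)$ is the union of the embedded tangent spaces of $X$; it is closed because $X$ is smooth and projective. Finally, as in [HLT],
$$\sigma_2(\mathbb P^1\times\underline{\mathbb P^{q-1}}\times\mathbb P^{r-1})\times\mathbb P^{q-1}$$
denotes the closure of the union of the lines through two points of $X$ with the same middle factor.

**Definition.** The *type* of a state $\Psi$ is $\iota(\Psi)=(b,c,m,d)$, where

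- $b$ is the dimension of the span of its rows, viewed as vectors of $\mathbb C^2\otimes\mathbb C^r$;
- $c$ is the dimension of the span of its columns, viewed as vectors of $\mathbb C^2\otimes\mathbb C^q$;
- $m$ is the smallest rank of a member;
- $d$ is the number of distinct zeros of $\det\Psi$ in $\mathbb P^1$ if $q=r=3$ and $\det\Psi\not\equiv0$, and $d=0$ otherwise.

The type is constant on orbits. Types are compared componentwise. We always have $m\le2$, since either $q=2$ or the cubic $\det\Psi$ has a zero.

**Lemma 1.** *For every $\iota_0$, the set $\{\iota\le\iota_0\}$ is closed in $\mathbb P(\mathcal H)$.*

*Proof.* Upper bounds on $b$ and $c$ are expressed by the vanishing of minors. The set $\{m\le\mu\}$ is the projection of a closed subset of $\mathbb P^1\times\mathbb P(\mathcal H)$. For $q=r=3$, the conditions $d\le0$, $d\le1$ and $d\le2$ say respectively that $\det\Psi$ is zero, is a cube (possibly zero), and has zero discriminant. $\square$

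**Lemma 2.** *Let $q=r=3$ and $y\in\tau(X)$. There is a nonzero linear form $\ell$ such that every $2\times2$ minor of $y$ lies in $\mathbb C\ell^2$. Moreover, for $x=\ell'R\in X$ and all scalars $\alpha,\beta$,*
$$\det(\alpha x+\beta y)\in\mathbb C\,\ell'\ell^2 .$$

*Proof.* Row and column operations preserve the span of the $2\times2$ minors, so we may assume that $y$ is tangent to $X$ at $|000\rangle$. Then
$$y=\begin{pmatrix}\lambda(s,t)&a_1s&a_2s\\ a_3s&0&0\\ a_4s&0&0\end{pmatrix}.$$
Its $2\times2$ minors are multiples of $s^2$, and $\det y=0$. Since $R$ has rank one, $\det(\alpha x+\beta y)=\alpha\beta^2\ell'\operatorname{tr}(\operatorname{adj}(y)R)$. $\square$

## 3. Stratification of the entangled states

Classes are labelled by roman numerals. In row $K$ of a table, $x_K$ is the normal form, $\mathcal O_K$ is its orbit and $Y_K$ is the variety. We abbreviate $|ijk\rangle$ to $ijk$. The last column lists the orbits lying immediately below $\mathcal O_K$ in the closure order, so it encodes the Hasse diagram.

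**Theorem 1** ([HLT, Theorem 2]). *The $2\times2\times(n+1)$ system has $6$ classes for $n=1$, $8$ for $n=2$, and $9$ for $n\ge3$. They are given by the first $6$, $8$ or $9$ rows of Table 1. Each $\mathcal O_K$ is a dense open subset of $Y_K$ consisting of smooth points. The dimensions and the closure order are those of the table. In each case the last variety is the whole of $\mathbb P(\mathcal H)$.*

**Table 1.** The $2\times2\times(n+1)$ systems.

| $K$ | Normal form | Variety $Y_K$ | Dim. | Type | Covers |
|---|---|---|---|---|---|
| I | 000 | $X$ | $n+2$ | (1,1,0,0) | |
| II | 000+110 | $\sigma_2(\mathbb P^1\times\mathbb P^1)\times\mathbb P^n=\mathbb P^3\times\mathbb P^n$ | $n+3$ | (2,1,1,0) | I |
| III | 000+101 | $\sigma_2(\mathbb P^1\times\underline{\mathbb P^1}\times\mathbb P^n)\times\mathbb P^1$ | $2n+2$ | (1,2,1,0) | I |
| IV | 000+011 | $\mathbb P^1\times\sigma_2(\mathbb P^1\times\mathbb P^n)=\mathbb P^1\times\mathbb P^{2n+1}$ | $2n+2$ | (2,2,0,0) | I |
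| V | 000+011+101 | $\tau(X)$ | $2n+4$ | (2,2,1,0) | II, III, IV |
| VI | 000+111 | $\sigma_2(X)$ | $2n+5$ | (2,2,1,0) | V |
| X | 000+011+102 | $J(X,Y_{\rm IV})$ | $3n+4$ | (2,3,1,0) | VI |
| XII | 000+011+101+112 | $\sigma_3(X)$ | $3n+5$ | (2,3,2,0) | X |
| XVIII | 000+011+102+113 | $\mathbb P^{4n+3}$ | $4n+3$ | (2,4,2,0) | XII |

**Theorem 2** ([HLT, Theorem 3]). *The $2\times3\times3$ system has the $17$ classes of Table 2. Each $\mathcal O_K$ is a dense open subset of $Y_K$ consisting of smooth points. The dimensions and the closure order are those of the table.*

**Table 2.** The $2\times3\times3$ system.

| $K$ | Normal form | Variety $Y_K$ | Dim. | Type | Covers |
|---|---|---|---|---|---|
| I | 000 | $X$ | 5 | (1,1,0,0) | |
| II | 000+110 | $\sigma_2(\mathbb P^1\times\mathbb P^2)\times\mathbb P^2=\mathbb P^5\times\mathbb P^2$ | 7 | (2,1,1,0) | I |
| III | 000+101 | $\sigma_2(\mathbb P^1\times\underline{\mathbb P^2}\times\mathbb P^2)\times\mathbb P^2$ | 7 | (1,2,1,0) | I |
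| IV | 000+011 | $\mathbb P^1\times\sigma_2(\mathbb P^2\times\mathbb P^2)$ | 8 | (2,2,0,0) | I |
| V | 000+011+101 | $\tau(X)$ | 10 | (2,2,1,0) | II, III, IV |
| VI | 000+111 | $\sigma_2(X)$ | 11 | (2,2,1,0) | V |
| VII | 000+011+120 | $J(X,Y_{\rm II})$ | 12 | (3,2,1,0) | VI |
| VIII | 000+011+110+121 | $\sigma_2(Y_{\rm II})$ | 13 | (3,2,2,0) | VII |
| IX | 000+011+022 | $\mathbb P^1\times\sigma_3(\mathbb P^2\times\mathbb P^2)=\mathbb P^1\times\mathbb P^8$ | 9 | (3,3,0,1) | IV |
| X | 000+011+102 | $J(X,Y_{\rm III})$ | 12 | (2,3,1,0) | VI |
| XI | 000+011+121+102 | $J(Y_{\rm II},Y_{\rm III})$ | 13 | (3,3,2,0) | VII, X |
| XII | 000+011+101+112 | $\sigma_2(Y_{\rm III})$ | 13 | (2,3,2,0) | X |
| XIII | 000+011+022+101 | $T(X,Y_{\rm IV})$ | 13 | (3,3,1,1) | VII, IX, X |
| XIV | 000+011+122 | $J(X,Y_{\rm IV})$ | 14 | (3,3,1,2) | XIII |
| XV | 000+011+022+101+112 | $T(X,\tau(X))$ | 15 | (3,3,2,1) | VIII, XI, XII, XIII |
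| XVI | 000+011+101+122 | $J(X,\tau(X))$ | 16 | (3,3,2,2) | XIV, XV |
| XVII | 000+011+100+122 | $\mathbb P^{17}$ | 17 | (3,3,2,3) | XVI |

**Remark 3.1.** Table 2 keeps the labels of [HLT], and Table 1 is relabelled to agree with it. For $n\ge2$, the classes X, XII, XVIII of Table 1 are called VII, VIII, IX in [HLT]. For $n=1$, our II, III, IV are called IV, II, III there, and the normal forms of II–V differ from ours by an exchange of two basis vectors.

Two side comments in [HLT] need care. An orbit need not be the whole smooth locus of its closure, since $Y_{\rm II}$ is smooth and contains $X$. Also, the annotation $Y_{\rm IV}\simeq\mathbb P^1\times\mathbb P^7$ in the $2\times3\times3$ diagram is correct only as to dimension, since $\sigma_2(\mathbb P^2\times\mathbb P^2)$ is a singular cubic hypersurface.

**Remark 3.2.** The orbits and their closures have been studied by several methods; see [Par] and [Per]. Buczyński and Landsberg [BL1, §6] describe the closures geometrically, using Kronecker's normal form and dimensions of stabilizers. Kraśkiewicz and Weyman [KW] use Vinberg's method and computer calculations. Kronecker's form is applied to SLOCC classes in [CMS]. Closest to our Step 1 is the elementary classification by Lavrauw and Sheekey [LS], a longer case analysis of the ranks of the members which also covers real and finite fields.

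**Remark 3.3.** Several devices below are borrowed. In Step 1, case (a) is a castling transform, case (b) is the classical reduction of a regular pencil to Jordan form, and the block computation of case (c) is the Flanders–Atkinson lemma [Fl, At]. The observation that a join of orbit closures is an orbit closure when there are finitely many orbits appears in [Tev, §5.2]. The decompositions in Step 2 are mostly those of [HLT]. Second derivatives of curves on $X$, used in Step 4, also occur in [BL2].

### Proofs of Theorem 1 and Theorem 2

The types in the tables are read directly from the pencils $x_K$. An orbit is always smooth and open in its closure. It therefore remains to find the orbits, their dimensions and their order, and to prove that $Y_K=\overline{\mathcal O}_K$.

#### Step 1. The orbits and their dimensions

A state lies in $\mathbb C^2\otimes F\otimes F'$ for unique subspaces $F\subset\mathbb C^q$ and $F'\subset\mathbb C^r$ of dimensions $b$ and $c$. In bases of $F$ and $F'$ it becomes a $b\times c$ pencil with independent rows and independent columns. We call such a pencil *reduced*, and it suffices to classify reduced pencils.

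Let $\kappa$ be the codimension, in $\mathbb C^2\otimes\mathbb C^b\otimes\mathbb C^c$, of the $GL_2\times GL_b\times GL_c$-orbit of the reduced pencil. Fibering the orbit of the state over the two Grassmannians of pairs $(F,F')$ gives
$$\dim\mathcal O=b(q-b)+c(r-c)+2bc-1-\kappa .\tag{1}$$

**(a) The pencil is not square.** Transposing if necessary, assume $b<c$. The columns form a basis of a subspace of $\mathbb C^2\otimes\mathbb C^b$, and this subspace determines the pencil up to column operations. Since $c\le2b$, the pair $(b,c)$ is $(1,2)$, $(2,4)$ or $(2,3)$.

If $c=2b$, the subspace is the whole space. There is one orbit, with $\kappa=0$. This gives III and XVIII.

If $(b,c)=(2,3)$, the subspace is the kernel of a nonzero bilinear form on $\mathbb C^2\times\mathbb C^2$, unique up to a scalar. Such forms make up two orbits: the quadric of forms of rank one, and its complement. The form has rank one exactly when some member of the pencil has dependent rows. This gives X, with $\kappa=1$, and XII, with $\kappa=0$.

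The transposes of III, X and XII are II, VII and VIII.

**(b) The pencil is square and its determinant is nonzero.** Let $\delta$ be the number of distinct zeros of this determinant. We claim that $(b,\delta,m)$ determines the orbit.

Take two pencils with the same $(b,\delta,m)$. Since $b\le3$, the number $\delta$ determines the multiplicities of the zeros. Since $PGL_2$ is $3$-transitive on $\mathbb P^1$, we may assume that the two determinants are proportional and do not vanish at $(1:0)$. Multiplying each pencil by the inverse of its coefficient of $s$ gives $sI+tM$ and $sI+tM'$. The matrices $M$ and $M'$ have the same characteristic polynomial, and the largest eigenspace of each has dimension $b-m$. In size at most $3$, these data determine the Jordan form. This proves the claim.

On the open set where $A$ is invertible, the orbit is thus the preimage under $(A,B)\mapsto A^{-1}B$ of a $\delta$-parameter family of conjugacy classes. Hence $\kappa=\zeta-\delta$, where $\zeta$ is the dimension of the centralizer of $M$. The possible Jordan forms give the following list.

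| | I | VI | V | IV | XVII | XVI | XIV | XV | XIII | IX |
|---|---|---|---|---|---|---|---|---|---|---|
| $b$ | 1 | 2 | 2 | 2 | 3 | 3 | 3 | 3 | 3 | 3 |
| $\delta$ | 1 | 2 | 1 | 1 | 3 | 2 | 2 | 1 | 1 | 1 |
| $m$ | 0 | 1 | 1 | 0 | 2 | 2 | 1 | 2 | 1 | 0 |
| $\zeta$ | 1 | 2 | 2 | 4 | 3 | 3 | 5 | 3 | 5 | 9 |

**(c) The pencil is square and its determinant is zero.** Let $\rho<b$ be the largest rank of a member. We may assume
$$A=\begin{pmatrix}I_\rho&0\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}B_1&B_2\\B_3&B_4\end{pmatrix}.$$
For small $t$, the matrix $A+tB$ has rank $\rho$, so its Schur complement $tB_4-t^2B_3(I+tB_1)^{-1}B_2$ vanishes. Expanding in $t$ gives
$$B_4=0,\qquad B_3B_2=0,\qquad B_3B_1B_2=0.\tag{2}$$
Since the pencil is reduced, $B_2$ and $B_3$ both have rank $b-\rho$. Then $B_3B_2=0$ gives $2(b-\rho)\le\rho$, which forces $b=3$ and $\rho=2$.

After conjugating the upper left block, we have $B_2=(1,0)^{\mathsf T}$ and $B_3=(0,1)$. By (2), $B_1$ is upper triangular, so
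$$\Psi=\begin{pmatrix}s+a_1t&a_2t&t\\0&s+a_3t&0\\0&t&0\end{pmatrix}.$$
The last column clears $a_1$ and $a_2$, and the last row clears $a_3$. The result is $x_{\rm XI}$.

Every member of $x_{\rm XI}$ has rank $2$. Along its orbit, $A$ therefore ranges over the $8$-dimensional set of matrices of rank $2$. For $A$ as above, $B$ ranges over the solutions of (2) with $B_2\ne0$ and $B_3\ne0$. These have $3$ parameters for $(B_2,B_3)$ and $3$ for $B_1$. Hence $\kappa=18-14=4$.

Keeping the cases with $b\le q$ and $c\le r$ gives the $6$, $8$, $9$ and $17$ orbits of the theorems. Formula (1) gives the stated dimensions. In particular, the last orbit of each system is dense.

#### Step 2. Secant varieties and joins

For $K={\rm I},\dots,{\rm VI}$ and $K={\rm IX}$, a general point of $Y_K$ becomes $x_K$ after a choice of bases:

- For II, III, IV and IX, such a point is a vector tensored with a matrix of rank $2$, $2$, $2$ and $3$ respectively.
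- For VI, it is a sum of two product vectors whose factors are independent in each of the three spaces.
- For V, it is $u'\otimes v\otimes w+u\otimes v'\otimes w+u\otimes v\otimes w'$, where each of the pairs $(u,u')$, $(v,v')$, $(w,w')$ is independent.

So $Y_K=\overline{\mathcal O}_K$ in these cases. For the other joins we use the following criterion.

> *Let $Y$ be closed, irreducible and $G$-stable, and let $K\ne{\rm V},{\rm VI}$. If $x_K\in Y$ and $\iota\le\iota(x_K)$ on a dense subset of $Y$, then $Y=\overline{\mathcal O}_K$.*

Indeed, there are finitely many orbits, so $Y=\overline{\mathcal O}_L$ for some $L$. Lemma 1 gives both $\iota(x_K)\le\iota(x_L)$ and $\iota(x_L)\le\iota(x_K)$. Only V and VI share a type, so $L=K$.

We apply the criterion to the sums that are dense in each join. The bounds $b\le q$, $c\le r$ and $m\le2$ are automatic, and $c$ is subadditive. Points of $Y_{\rm II}$ have $c=1$. All members of a pencil in $Y_{\rm II}$ or $Y_{\rm III}$ have rank at most one. A pencil in $X$ or $Y_{\rm IV}$ vanishes at some point of $\mathbb P^1$.

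For the $2\times3\times3$ system:

- **VII.** We have $x_{\rm VII}=011+(000+120)\in J(X,Y_{\rm II})$. Every sum has $c\le2$, hence $d=0$. Evaluating where the summand from $X$ vanishes gives $m\le1$.
- **VIII.** We have $x_{\rm VIII}=(000+110)+(011+121)\in\sigma_2(Y_{\rm II})$. Every sum has $c\le2$, hence $d=0$.
- **X and XII.** These follow from VII and VIII by transposition.
- **XI.** We have $x_{\rm XI}=(011+121)+(000+102)\in J(Y_{\rm II},Y_{\rm III})$. All members of a sum have rank at most $2$, so $d=0$.
- **XIV.** We have $x_{\rm XIV}=122+x_{\rm IV}\in J(X,Y_{\rm IV})$. Evaluating where the summand from $Y_{\rm IV}$ vanishes gives $m\le1$. The determinant vanishes to order at least two at that point, so $d\le2$.
- **XVI.** We have $x_{\rm XVI}=122+x_{\rm V}\in J(X,\tau(X))$. Every sum has $d\le2$ by Lemma 2.

For the $2\times2\times(n+1)$ systems with $n\ge2$:

- **X.** We have $x_{\rm X}=102+x_{\rm IV}\in J(X,Y_{\rm IV})$. Every sum has $c\le3$, and $m\le1$ as for XIV.
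- **XII.** A sum of three points of $X$ has $c\le3$. The pencil $\begin{pmatrix}s&0&s+t\\0&t&s+t\end{pmatrix}$ is such a sum, column by column. It has type $(2,3,2,0)$, so it is equivalent to $x_{\rm XII}$.

This proves $Y_K=\overline{\mathcal O}_K$ for all $K$ except XIII and XV.

#### Step 3. The partial order

Write $L\prec K$ when $\iota(x_L)\le\iota(x_K)$ and $\dim\mathcal O_L<\dim\mathcal O_K$. By Lemma 1, a strict inclusion $\overline{\mathcal O}_L\subsetneq\overline{\mathcal O}_K$ implies $L\prec K$. Comparing the types and dimensions in each table shows that its last column lists exactly the covering relations of $\prec$. It therefore suffices to prove the listed inclusions.

Those that involve neither XIII nor XV follow from the constructions. We have $X\subset Y_{\rm II},Y_{\rm III},Y_{\rm IV}$ and $Y_{\rm IV}\subset Y_{\rm IX}$. The vectors $x_{\rm II}$, $x_{\rm III}$, $x_{\rm IV}$ are tangent to $X$ at $100$, $001$, $001$ respectively. Tangent lines are limits of secant lines, so $\tau(X)\subset\sigma_2(X)$. The others are inclusions in the ambient space, or hold because $J$ is increasing in both arguments.

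For the remaining inclusions, consider
$$x_{\rm XV}=\begin{pmatrix}s&t&0\\0&s&t\\0&0&s\end{pmatrix},\qquad x_{\rm XIII}=\begin{pmatrix}s&t&0\\0&s&0\\0&0&s\end{pmatrix}.$$
By rescaling rows and columns in turn along the staircase, we can multiply the nonzero entries by arbitrary nonzero scalars. Deleting an entry therefore gives a point of the orbit closure. Reading off the types, we find:

- deleting $000$, $011$, $022$ or $112$ from $x_{\rm XV}$ gives the class VIII, XI, XII or XIII respectively;
- deleting $000$, $101$ or $011$ from $x_{\rm XIII}$ gives the class VII, IX or X respectively.

Finally, add $\varepsilon t$ to the upper left entry of each pencil, with $\varepsilon\neq0$. The determinant becomes $s^2(s+\varepsilon t)$ and $m$ is unchanged, so we obtain points of $\mathcal O_{\rm XVI}$ and $\mathcal O_{\rm XIV}$ respectively. Letting $\varepsilon\to0$ gives the last two inclusions.

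The order is now established. In particular, Table 2 gives
$$\overline{\mathcal O}_{\rm XV}=\{d\le1\},\qquad \overline{\mathcal O}_{\rm XIII}=\{d\le1,\ m\le1\}.\tag{3}$$

#### Step 4. The two varieties of tangent stars

Here $q=r=3$. We first show that each variety contains the expected orbit.

Put $v=(1,\varepsilon,\varepsilon^2)^{\mathsf T}$ and expand
$$\gamma(\varepsilon)=(s+\varepsilon t)\,vv^{\mathsf T}=\gamma_0+\varepsilon\gamma_1+\varepsilon^2\gamma_2+\cdots.$$
The points $\gamma(\varepsilon)\in X$ and $\gamma_0+\varepsilon\gamma_1\in\tau(X)$ both tend to $\gamma_0=sE_{00}$. Their difference divided by $\varepsilon^2$ tends to
$$\gamma_2=\begin{pmatrix}0&t&s\\t&s&0\\s&0&0\end{pmatrix},$$
which is $x_{\rm XV}$ with its columns reversed.

Next put $w=(1,0,\varepsilon)^{\mathsf T}$. The points $(s+\varepsilon t)\,ww^{\mathsf T}\in X$ and $s(E_{00}-\varepsilon E_{11})\in Y_{\rm IV}$ both tend to $sE_{00}$. Their difference divided by $\varepsilon$ tends to
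$$\begin{pmatrix}t&0&s\\0&s&0\\s&0&0\end{pmatrix},$$
which has type $(3,3,1,1)$. Since the varieties of tangent stars are closed and $G$-stable,
$$\overline{\mathcal O}_{\rm XV}\subset T(X,\tau(X)),\qquad \overline{\mathcal O}_{\rm XIII}\subset T(X,Y_{\rm IV}).$$

Conversely, let $z\in T(X,\tau(X))$. We show that $d(z)\le1$. By definition, $z=\lim z_\nu$, where $z_\nu$ lies on the line through $x_\nu\in X$ and $y_\nu\in\tau(X)$, and where $x_\nu$ and $y_\nu$ have the same limit. We may take this limit to be $sE_{00}$.

The three factors of $x_\nu$ can be normalized to tend to $e_0$. Changes of bases tending to the identity then carry $x_\nu$ to $sE_{00}$. So we may choose vector representatives with
$$x_\nu=sE_{00},\qquad y_\nu\to sE_{00},\qquad z_\nu=\alpha_\nu sE_{00}+\beta_\nu y_\nu\to z .$$
Let $\ell_\nu$ be the linear form that Lemma 2 attaches to $y_\nu$. After normalizing and passing to a subsequence, $\ell_\nu\to\ell\ne0$. Lemma 2 gives $\det z_\nu\in\mathbb C s\ell_\nu^2$, and hence $\det z\in\mathbb Cs\ell^2$. If $\ell$ is proportional to $s$, then $d(z)\le1$.

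Suppose that $\ell$ is not proportional to $s$. For $j,k\in\{1,2\}$, the quadratic form
$$(y_\nu)_{00}(z_\nu)_{jk}-(y_\nu)_{0k}(z_\nu)_{j0}$$
is $\beta_\nu$ times a $2\times2$ minor of $y_\nu$, so it lies in $\mathbb C\ell_\nu^2$. In the limit, $s\,z_{jk}\in\mathbb C\ell^2$, which forces $z_{jk}=0$. Thus $z$ has a $2\times2$ block of zeros. Hence $\det z=0$, and again $d(z)\le1$.

By (3), $T(X,\tau(X))=\overline{\mathcal O}_{\rm XV}$. Finally, Step 2 gives $m\le1$ on $J(X,Y_{\rm IV})$, so
$$T(X,Y_{\rm IV})\subset T(X,\tau(X))\cap J(X,Y_{\rm IV})\subset\{d\le1,\ m\le1\}=\overline{\mathcal O}_{\rm XIII}.$$
This completes the proof of both theorems. $\square$

**Remark 3.4.** A dimension count identifies only the largest components of a variety of tangent stars, whose irreducibility is not evident from the definition. For example, $\mathcal O_{\rm XIV}$ has dimension $14$ but does not lie in the $15$-dimensional variety $\overline{\mathcal O}_{\rm XV}$. Step 4 shows directly that no such extra component occurs.

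## 4. Algorithm

To find the class of a state, compute its type and look it up in the tables. The integers $b$ and $c$ are matrix ranks. The integer $m$ is the least $\mu$ for which the minors of size $\mu+1$ have a common zero in $\mathbb P^1$. The integer $d$ is read from a binary cubic. The only ambiguous type is $(2,2,1,0)$. In that case the class is VI if the determinant of the reduced $2\times2$ pencil has two distinct zeros, and V otherwise.

## 5. Conclusion

The stratifications of [HLT] are governed by two flattening ranks, the smallest rank of a member of the pencil, and the number of zeros of its determinant. These integers identify the joins without any computation of their tangent spaces. Together with the dimensions given by (1), they determine the closure order. They also give the short descriptions (3) of the two varieties of tangent stars.

## References

[At] M. D. Atkinson, Primitive spaces of matrices of bounded rank II, *J. Austral. Math. Soc. Ser. A* 34 (1983), 306–315.

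[BL1] J. Buczyński and J. M. Landsberg, Ranks of tensors and a generalization of secant varieties, arXiv:0909.4262.

[BL2] J. Buczyński and J. M. Landsberg, On the third secant variety, arXiv:1111.7005.

[CMS] E. Chitambar, C. A. Miller and Y. Shi, Matrix pencils and entanglement classification, arXiv:0911.1803.

[Fl] H. Flanders, On spaces of linear transformations with bounded rank, *J. London Math. Soc.* 37 (1962), 10–16.

[HLT] F. Holweck, J.-G. Luque and J.-Y. Thibon, Geometric descriptions of entangled states by auxiliary varieties, *J. Math. Phys.* 53 (2012), no. 10; arXiv:1204.6375. Theorem numbers refer to the arXiv version.

[KW] W. Kraśkiewicz and J. Weyman, Geometry of orbit closures for the representations associated to gradings of Lie algebras of types $E_6$, $F_4$ and $G_2$, arXiv:1201.1102.

[LS] M. Lavrauw and J. Sheekey, Canonical forms of $2\times3\times3$ tensors over the real field, algebraically closed fields, and finite fields, arXiv:1411.5910.

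[Par] P. G. Parfenov, Orbits and their closures in the spaces $\mathbb C^{k_1}\otimes\cdots\otimes\mathbb C^{k_r}$, *Sb. Math.* 192 (2001), 89–112.

[Per] D. D. Pervouchine, Hierarchy of closures of matrix pencils, *J. Lie Theory* 14 (2004), 443–479.

[Tev] E. Tevelev, Projectively dual varieties, arXiv:math/0112028.

[Zak] F. L. Zak, *Tangents and Secants of Algebraic Varieties*, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.
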